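\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate,tikz}
\usetikzlibrary{shapes.geometric}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\reach}[1]{\rightsquigarrow_{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Enumerating Minimal Directed Multicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given a digraph and a set of source--sink pairs, a multicut is a set of arcs or vertices whose deletion leaves no path from any source to its sink.  The minimal multicuts of an undirected graph can be enumerated in incremental polynomial time.  The question for digraphs, known as the directed cut conjunction problem, was left open by Khachiyan, Boros, Elbassioni, Gurvich, and Makino [DAM 2007].  We settle it with an algorithm that runs in incremental polynomial time for any number of pairs, and for the deletion of arcs, vertices, or both.  Our starting point is the $t$-restricted version of an enumeration problem, introduced by Cao [2020], in which $t$ special vertices lie in every obstruction.  We choose the special vertices from a smallest feasible set that no known solution contains.  If this set is not strongly connected, four special vertices suffice to find a new solution.  Otherwise we use a dynamic program whose states are indexed by the known solutions.  The algorithm also enumerates minimal directed multiway cuts, minimal directed subset feedback sets, and maximal transitive subrelations.  In contrast, unless $\mathrm{P}=\mathrm{NP}$, the minimal vertex sets that destroy the mutual reachability of a single pair cannot be enumerated in polynomial total time.
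\end{abstract}

\section{Introduction}\label{sec:intro}

A multicut problem asks to disconnect prescribed pairs of vertices by deletions.  The input is a digraph and a set of ordered pairs of vertices, called \emph{demands}.  A set of arcs or vertices is a \emph{multicut} if, after its deletion, there is no path from $p$ to $q$ for any demand $(p,q)$.  With one demand this is the classical notion of a cut, and vertex covers, multiway cuts, and directed feedback sets are other special cases.  Finding a minimum multicut is NP-hard, and directions make it harder.  For example, with the size of the cut as the parameter, the directed problem is fixed-parameter tractable for three demands~\cite{hatzel} and W[1]-hard for four~\cite{pilipczuk}.

We are concerned with listing all inclusion-wise minimal multicuts.  This task comes from network reliability~\cite{colbourn}: the minimal multicuts are the minimal sets of failures after which no demand can be served.  There may be exponentially many of them, so we measure the running time in both the input and the output~\cite{jyp}.  An algorithm runs in \emph{polynomial total time} if its running time is polynomial in the input size and the number of solutions.  It runs in \emph{incremental polynomial time} if, having output $s$ solutions, it finds another one or halts within time polynomial in the input size and $s$.  It has \emph{polynomial delay} if this last bound does not depend on $s$.

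Khachiyan, Boros, Elbassioni, Gurvich, and Makino~\cite{multipole,reliability} studied four problems of this kind, which ask for the minimal arc sets that connect, or disconnect, all or at least one of the given pairs.  Three of the four are NP-hard on digraphs, in the sense that it is NP-hard to tell whether a list of solutions can be extended.  They left open the fourth, the enumeration of \emph{cut conjunctions}, which are the minimal arc multicuts~\cite{reliability}.  On undirected graphs, incremental polynomial time was achieved by Khachiyan et al.~\cite{conjunctions} for edges and by Kurita and Kobayashi~\cite{kk} for vertices.  To the best of our knowledge, the directed problem has remained open, even for polynomial total time.  We solve it in a form that includes both the arc and the vertex variation.

\begin{theorem}\label{thm:main}
  Given a digraph, a set of demands, and a set $F$ of deletable vertices and arcs, all minimal multicuts contained in $F$ can be enumerated in incremental polynomial time.
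\end{theorem}

The number of demands is part of the input, and the exponent does not depend on it.  The theorem has the following consequences.

\begin{corollary}\label{cor:applications}
  The following can be enumerated in incremental polynomial time:
  \begin{enumerate}[(i)]
  \item the minimal directed multiway cuts, i.e., the minimal sets of arcs, or of non-terminal vertices, that meet every path between distinct vertices of a given terminal set;
  \item the minimal directed subset feedback sets, i.e., the minimal sets of arcs, or of vertices, that meet every cycle passing through a given terminal set; and
  \item the maximal transitive relations contained in a given binary relation.
  \end{enumerate}
\end{corollary}

\paragraph{Restricted instances and cores.}
All variations reduce to a problem on maximal induced subgraphs.  Call a vertex set \emph{feasible} if the subgraph it induces contains no path for any demand.  The solutions are then the maximal feasible sets.

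For such problems, Cohen, Kimelfeld, and Sagiv~\cite{cks} showed that the difficulty lies in the instances that become feasible after the deletion of one special vertex.  Cao~\cite{cao} extended this to the \emph{$t$-restricted version}, in which there are $t$ special vertices and deleting \emph{any one} of them suffices.  He proved that the maximal induced subgraphs in a hereditary class can be enumerated in incremental polynomial time if and only if, for some $t$, the $t$-restricted version can be solved in polynomial total time.  For the classes treated in~\cite{cao}, a few special vertices force so much structure that the restricted version can be solved directly.

This idea is the basis of our algorithm, but it needs an addition.  For multicuts, a larger $t$ does not by itself give more structure: replacing the special vertex of a $1$-restricted instance by a path on $t$ vertices yields a $t$-restricted instance of the same shape.  What matters is \emph{where} the special vertices are.

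Suppose that we know some but not all solutions.  A \emph{core} is a smallest feasible set $I$ that is contained in no known solution.  For every $v\in I$, some known solution $S_v$ contains $I\setminus\{v\}$.  Hence, for any set $Z$ of $t$ vertices of $I$, the set
\[
  Z\cup\bigcap_{v\in Z}S_v
\]
contains $I$ and induces a $t$-restricted instance.  For constant $t$ we can try all such sets, so in the analysis we may place the special vertices anywhere in the core.  Nor do we need to solve the restricted instance, because any feasible superset of $I$ extends to a new solution.

Every obstruction in the restricted instance is a path through all of $Z$, which it visits in some order.  Suppose that $y$ is not reachable from $z$ within the core.  Our main structural lemma says that one more special vertex, followed by an explicit deletion outside the core, rules out all obstructions that visit $z$ before $y$.  This leads to a new solution, with $t\le 4$, whenever the core is not strongly connected.

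\paragraph{Cycles avoiding forbidden pairs.}
A strongly connected feasible set cannot contain both ends of a demand.  To handle a strongly connected core, we thus have to close a cycle that avoids a list of forbidden pairs, a task that is NP-hard in general~\cite{gabow}.  Here the known solutions help a second time.  Since the core is smallest, the cycle we are looking for becomes a subset of a known solution as soon as one vertex is left out.  We move this gap along the cycle, and keep only one partial path for each gap vertex and each known solution.  The demands that point forward along the cycle are taken care of by the restriction, and those that point backward by the known solution.

Together, the two cases give the following statement, which holds for an arbitrary list of solutions, not only for one produced by our algorithm.

\begin{theorem}\label{thm:next}
  Given a digraph on $n$ vertices, a set of demands, and $s\ge 1$ maximal feasible sets, we can find another maximal feasible set, or conclude that there is none, in $O(n^8s^5)$ time.
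\end{theorem}

We have not optimized the exponents.  On undirected graphs the algorithms of~\cite{conjunctions,kk} remain preferable.  We do not know whether polynomial delay is possible.

\paragraph{Symmetric demands.}
A natural variation asks only that the two vertices of a demand end up in different strong components.  On undirected graphs this makes no difference.  On digraphs, a single demand of this type is already intractable.

\begin{theorem}\label{thm:symmetric}
  Unless $\mathrm{P}=\mathrm{NP}$, there is no algorithm that, given a digraph and two vertices $a$ and $b$, enumerates in polynomial total time the minimal vertex sets whose deletion leaves no strong component containing both $a$ and $b$.
\end{theorem}

\paragraph{Related work.}
The minimal cuts for a single demand can be listed with polynomial delay~\cite{provan}, and so can minimal directed feedback sets~\cite{ss} and minimal undirected multiway cuts~\cite{kk}.  Many results in this area, including~\cite{ss,conjunctions,kk}, traverse a digraph on the solutions in which a successor is computed from one solution; see also~\cite{conte,cao}.  The closest to ours is the vertex multicut algorithm of Kurita and Kobayashi.  It measures progress by the components left after the cut, and reduces each step to listing minimal separators.  In a digraph, the sets reachable from different sources overlap and do not form such a partition.  Our algorithm combines several known solutions at a time.  For transitive subrelations, Chakraborty et al.~\cite{transitive} studied how to find a single maximal one.

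Minimal multicuts are the minimal transversals of the hypergraph of all paths for the demands.  This hypergraph can be exponentially larger than both the input and the output, so the quasi-polynomial algorithm of Fredman and Khachiyan~\cite{fk} gives no useful bound.  For recent conditional lower bounds on transversal enumeration, see~\cite{kkw,mary}.

Several of our tools have precedents.  Minimal sets not contained in any known solution are used in data mining~\cite{gunopulos}.  Combining $t$ known solutions by intersections underlies Berge's criterion for conformality~\cite{berge} and the resulting algorithms for hypergraphs of bounded rank~\cite{eg}.  Keeping a few representatives among many partial paths goes back to Monien~\cite{monien}.  The proof of Theorem~\ref{thm:symmetric} follows the pattern of Lawler, Lenstra, and Rinnooy Kan~\cite{llr}, and the theorem is a two-pair, vertex counterpart of the known hardness of directed cut disjunctions~\cite{reliability}.  None of these results is needed in our proofs.

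\paragraph{Outline.}
Section~\ref{sec:prelim} reduces all variations to one problem and derives restricted instances from cores.  Section~\ref{sec:incremental} treats the two kinds of cores and proves Theorem~\ref{thm:next}, from which Theorem~\ref{thm:main} and Corollary~\ref{cor:applications} follow.  Section~\ref{sec:symmetric} proves Theorem~\ref{thm:symmetric}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite digraph on $n$ vertices.  We may assume that it has no loops or parallel arcs.  A \emph{path} is a directed walk without repeated vertices, and a single vertex is a path.  For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$.  The set $N^+(X)$ consists of the vertices outside $X$ that have an in-neighbor in $X$, and $N^-(X)$ is defined symmetrically.  We omit the braces when $X$ is a singleton.

We write $u\reach{X}v$ if $G[X]$ contains a path from $u$ to $v$, and let
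\[
  \Out_X(v)=\{u\mid v\reach{X}u\},\qquad \In_X(v)=\{u\mid u\reach{X}v\}.
\]
Both sets are empty when $v\notin X$.  When we say that $X$ is strongly connected, or speak of its strong components, we refer to $G[X]$.

Let $B\subseteq V(G)\times V(G)$ be the set of demands.  Demands of the form $(p,p)$ are allowed.  A path from $p$ to $q$ is \emph{forbidden} if $(p,q)\in B$, and a set $X$ is \emph{feasible} if $G[X]$ has no forbidden path.  We work with the following problem, whose outputs we call \emph{solutions}.

\begin{center}
  \fbox{\begin{tabular}{ll}
    \multicolumn{2}{l}{Maximal feasible sets}\\[2pt]
    \emph{Input:} & a digraph $G$ and a set $B$ of demands.\\
    \emph{Output:} & all inclusion-wise maximal feasible subsets of $V(G)$.
  \end{tabular}}
\end{center}

Two vertices $u$ and $v$, possibly equal, \emph{conflict} if $(u,v)\in B$ or $(v,u)\in B$.  Let $\Gamma(X)$ be the set of vertices that conflict with some vertex of $X$.  A set $X$ is \emph{conflict-free} if $X\cap\Gamma(X)=\emptyset$.

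\begin{proposition}\label{prop:basic}
  Subsets of feasible sets are feasible.  A conflict-free set is feasible, and a strongly connected feasible set is conflict-free.  We can test feasibility in $O(n^3)$ time, and extend a feasible set to a solution in $O(n^4)$ time.
\end{proposition}
\begin{proof}
  The first two sentences follow from the definitions.  To test $X$, we compute the transitive closure of $G[X]$.  To extend $X$, we consider each other vertex once, and add it if the set remains feasible.
\end{proof}

\subsection{Reductions between the variations}

The solutions are the complements of the minimal multicuts when all vertices are deletable and no arcs are.  The other variations reduce to this one.

\begin{proposition}\label{prop:reduction}
  Let $D$ be a digraph with a set of demands, and let $F\subseteq V(D)\cup E(D)$.  In polynomial time we can either decide that $F$ contains no multicut, or construct an instance $(G,B)$ with $V(G)=F$ such that a set $S\subseteq F$ is feasible if and only if $F\setminus S$ is a multicut of $D$.
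\end{proposition}
\begin{proof}
  Subdivide every arc of $D$ by a new vertex that stands for this arc.  Let $D'$ be the result, so that $F\subseteq V(D')$, and let $U=V(D')\setminus F$.  Then $F\setminus S$ is a multicut if and only if $D'[U\cup S]$ has no path for any demand.  If $D'[U]$ has such a path, then $F$ contains no multicut.  Assume that it has none.

  For distinct $u,v\in F$, let $uv$ be an arc of $G$ if $D'$ has a path from $u$ to $v$ with all inner vertices in $U$.  For $u,v\in F$, possibly equal, put $(u,v)$ in $B$ if there is a demand $(p,q)$ such that $p$ reaches $u$ in $D'[U\cup\{u\}]$ and $v$ reaches $q$ in $D'[U\cup\{v\}]$.

  A path for a demand in $D'[U\cup S]$ meets $S$, and its vertices in $S$, taken in order, form a forbidden path of $G[S]$.  Conversely, a forbidden path of $G[S]$ expands to a walk from $p$ to $q$ in $D'[U\cup S]$ for some demand $(p,q)$.
\end{proof}

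\subsection{Cores and restricted instances}

Fix a nonempty collection $\cS$ of solutions, which we call \emph{known}, and let $s=|\cS|$.  A vertex set is \emph{covered} if it is a subset of a known solution, and \emph{uncovered} otherwise.  A solution outside $\cS$ is uncovered, because it is maximal.  Conversely, any solution that contains an uncovered feasible set lies outside $\cS$.  Our task is therefore to find an uncovered feasible set whenever one exists.

A \emph{core} is an uncovered feasible set of minimum cardinality.  Let $I$ be a core.  It is not empty, and
\begin{equation}\label{eq:small}
  \text{every feasible set with fewer than $|I|$ vertices is covered.}
\end{equation}
In particular, for each $v\in I$ we can fix a known solution $S_v$ that contains $I\setminus\{v\}$.  Note that $v\notin S_v$.  For a nonempty set $Z\subseteq I$, let
\begin{equation}\label{eq:W}
  W(Z)=Z\cup\bigcap_{v\in Z}S_v.
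\end{equation}
Assertion (ii) below says that $G[W(Z)]$ is a $|Z|$-restricted instance in the sense of~\cite{cao}.  Assertion (iii) says that a special vertex cannot be bypassed.

\begin{lemma}\label{lem:restricted}
  Let $I$ be a core, and let $\emptyset\ne Z\subseteq I$ and $z\in Z$.
  \begin{enumerate}[(i)]
  \item $I\subseteq W(Z)$, and $W(Z')\subseteq W(Z)$ whenever $Z\subseteq Z'\subseteq I$.
  \item $W(Z)\setminus\{z\}\subseteq S_z$, and every forbidden path of $G[W(Z)]$ visits $z$.
  \item If a forbidden path of $G[W(Z)]$ visits $u$ before $z$ and $v$ after $z$, then $v\notin\Out_{S_z}(u)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A vertex of $I\setminus Z$ belongs to $S_v$ for all $v\in Z$, so $I\subseteq W(Z)$.  The second part of (i) follows because $Z'\subseteq I$.  For (ii), we have $Z\setminus\{z\}\subseteq I\setminus\{z\}\subseteq S_z$, and $S_z$ is feasible.  For (iii), let the path go from $p$ to $q$.  By (ii), $p\reach{S_z}u$ and $v\reach{S_z}q$.  So $u\reach{S_z}v$ would contradict the feasibility of $S_z$.
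\end{proof}

\section{Enumeration in incremental polynomial time}\label{sec:incremental}

The algorithm builds a polynomial number of vertex sets, called \emph{candidates}, and tests whether any of them is feasible and uncovered.  It does not know the core.  It tries all choices of a few vertices and known solutions, and we only have to show that one choice succeeds.  Throughout Sections~\ref{sec:not-strong} and~\ref{sec:strong}, we fix a core $I$ and the solutions $S_v$ for $v\in I$.

\subsection{Cores that are not strongly connected}\label{sec:not-strong}

We use two kinds of deletions.  For vertices $z$, $h$, and $y$, where $h=z$ is allowed, let
\begin{align}
  R(z,h,y)&=N^+(\{z,h\})\setminus\bigcup_{g\in\{z,h\}}\bigl(S_g\setminus\In_{S_g}(y)\bigr),\label{eq:R}\\
  R'(z,y)&=\bigl(N^+(y)\setminus\Out_{S_y}(z)\bigr)\cup\bigl(N^-(z)\setminus\In_{S_z}(y)\bigr).\label{eq:Rprime}
\end{align}
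The first is used when $z$ does not reach $y$ in the core.

\begin{lemma}\label{lem:unreachable}
  Let $z,y\in I$ with $y\notin\Out_I(z)$.  There are a vertex $h\in I$ and a set $R\in\{\emptyset,R(z,h,y)\}$ such that $R\cap I=\emptyset$ and no forbidden path of $G[W(\{z,h,y\})\setminus R]$ visits $z$ before $y$.
\end{lemma}
\begin{proof}
  For $g\in I\setminus\{y\}$, let $A_g=\In_{S_g}(y)$ and $\overline A_g=S_g\setminus A_g$.  Then $y\in A_g$, and there is no arc from $\overline A_g$ to $A_g$.

  If $\Out_I(z)\cap A_z$ is empty, let $h=z$.  Otherwise, let $h$ be a vertex of $\Out_I(z)\cap A_z$ whose distance from $z$ in $G[I]$ is largest; then $h\ne z$, because $z\notin S_z$.  In either case $h\in\Out_I(z)$, and hence $h\ne y$.  Let $W=W(\{z,h,y\})$.  If $h\ne z$, then $z\in S_h$, so the following two cases are exhaustive.

  \smallskip
  Case 1, $h\ne z$ and $z\in A_h$.  We take $R=\emptyset$.  Suppose for contradiction that a forbidden path $P$ of $G[W]$ visits $z$ before $y$.  By Lemma~\ref{lem:restricted}(ii), it also visits $h$.  A path from $z$ to $h$ in $G[I]$ avoids $y$, so $z\reach{S_y}h$.  By Lemma~\ref{lem:restricted}(iii), $h$ cannot come after $y$ on $P$.  Thus $P$ visits $g$, $g'$, $y$ in this order, where $\{g,g'\}=\{z,h\}$.  Since both $z\in A_h$ and $h\in A_z$, we have $g\reach{S_{g'}}y$.  This contradicts Lemma~\ref{lem:restricted}(iii) for the special vertex $g'$.

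  \smallskip
  Case 2, $h=z$ or $z\in\overline A_h$.  We take $R=R(z,h,y)$.  Let
  \[
    M=\{z,h\}\cup\overline A_z\cup\overline A_h,
  \]
  so that $R=N^+(\{z,h\})\setminus M$ and $y\notin M$.

  We first show that $\Out_I(z)\subseteq M$.  Let $u\in\Out_I(z)\setminus\{z,h\}$.  Then $u\in S_z$, and we are done unless $u\in A_z$.  If $u\in A_z$, then $h\ne z$, and $u$ is no farther from $z$ than $h$ is.  A shortest path from $z$ to $u$ in $G[I]$ therefore avoids $h$, and lies in $S_h$.  It starts in $\overline A_h$ and cannot leave this set, so $u\in\overline A_h$.

  An out-neighbor of $z$ or $h$ that lies in $I$ belongs to $\Out_I(z)$.  It follows that $R\cap I=\emptyset$.

  It remains to show that $z$ does not reach $y$ in $G[W\setminus R]$.  Let $uv$ be an arc of this subgraph with $u\in M$.  If $u\in\{z,h\}$, then $v\in M$ because $v\notin R$.  Otherwise $u\in\overline A_g$ for some $g\in\{z,h\}$.  Then either $v=g$, or $v\in S_g$ by Lemma~\ref{lem:restricted}(ii) and hence $v\in\overline A_g$.  So $v\in M$ in all cases.  Since $z\in M$ and $y\notin M$, the proof is complete.
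\end{proof}

If two vertices of the core are unreachable from each other, we can apply Lemma~\ref{lem:unreachable} in both directions.  If there are no such vertices, one direction needs a different argument.

\begin{lemma}\label{lem:chain}
  Suppose that $I$ is not strongly connected, and that of any two vertices of $I$, one reaches the other in $G[I]$.  There are $z,y\in I$ such that $z\notin\Out_I(y)$, the set $R'(z,y)$ is disjoint from $I$, and no forbidden path of $G[W(\{z,y\})\setminus R'(z,y)]$ visits $z$ before $y$.
\end{lemma}
\begin{proof}
  The strong components of $I$ are linearly ordered by reachability, and there are at least two of them.  Choose $z$ in the first and $y$ in the last so that the distance from $z$ to $y$ in $G[I]$ is largest.  Then $z\reach{I}y$ and $z\notin\Out_I(y)$.

  An out-neighbor $u\in I$ of $y$ lies in the last component, so it is no farther from $z$ than $y$ is.  A shortest path from $z$ to $u$ in $G[I]$ thus avoids $y$, and $u\in\Out_{S_y}(z)$.  Symmetrically, every in-neighbor of $z$ in $I$ belongs to $\In_{S_z}(y)$.  Hence $R'(z,y)\cap I=\emptyset$.

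  Suppose for contradiction that a forbidden path of $G[W(\{z,y\})\setminus R'(z,y)]$ visits $z$ before $y$.  If $y$ has a successor on this path, then the successor belongs to $\Out_{S_y}(z)$ by~\eqref{eq:Rprime}, contradicting Lemma~\ref{lem:restricted}(iii).  So the path ends at $y$.  Symmetrically, it starts at $z$.  But then $(z,y)\in B$, which is impossible because $z\reach{I}y$ and $I$ is feasible.
\end{proof}

A \emph{candidate of the first kind} is obtained as follows.  Choose a set $Z$ of two to four vertices of $G$, and a known solution $S_v$ for each $v\in Z$.  Choose two sets $R_1$ and $R_2$, each either empty or given by~\eqref{eq:R} or~\eqref{eq:Rprime} with arguments from $Z$.  The candidate is $W(Z)\setminus(R_1\cup R_2)$, where $W(Z)$ is given by~\eqref{eq:W}.  There are $O(n^4s^4)$ such candidates.

\begin{lemma}\label{lem:not-strong}
  If $I$ is not strongly connected, then some candidate of the first kind is feasible and uncovered.
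\end{lemma}
\begin{proof}
  Suppose first that there are $z,y\in I$ neither of which reaches the other in $G[I]$.  Apply Lemma~\ref{lem:unreachable} to $(z,y)$ to get $h$ and $R_1$, and to $(y,z)$ to get $h'$ and $R_2$.  Let $Z=\{z,y,h,h'\}$.

  If there is no such pair, take $z$ and $y$ from Lemma~\ref{lem:chain}, and let $R_1=R'(z,y)$.  Apply Lemma~\ref{lem:unreachable} to $(y,z)$ to get $h'$ and $R_2$, and let $Z=\{z,y,h'\}$.

  In both cases the candidate $T=W(Z)\setminus(R_1\cup R_2)$ contains $I$, and is therefore uncovered.  By Lemma~\ref{lem:restricted}(i), $G[T]$ is a subgraph of both digraphs for which we have excluded an order.  So no forbidden path of $G[T]$ visits $z$ before $y$, and none visits $y$ before $z$.  By Lemma~\ref{lem:restricted}(ii), any forbidden path of $G[T]$ would visit both.  Hence $T$ is feasible.
\end{proof}

\subsection{Strongly connected cores}\label{sec:strong}

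We need two more kinds of candidates.  A \emph{known component} is a strong component of a known solution.  There are at most $ns$ of them, and each is conflict-free.  A \emph{candidate of the second kind} is a set $\{v\}\cup(K\setminus\Gamma(v))$, where $v$ is a vertex and $K$ is empty or a known component.

For the \emph{candidates of the third kind}, choose distinct vertices $y$ and $z$, known solutions $S_y$ and $S_z$, and a known component $K$.  Let
\begin{equation}\label{eq:XY}
  \begin{aligned}
    X&=\bigl(K\cap\In_{S_z}(y)\cap\Out_{S_y}(z)\bigr)\setminus\Gamma(\{y,z\}),\\
    Y&=\bigl(\Out_{S_z}(y)\cap\In_{S_y}(z)\bigr)\setminus\Gamma(\{y,z\}).
  \end{aligned}
\end{equation}
Let $P$ be a shortest path from $z$ to $y$ in $G[X\cup\{y,z\}]$.  If there is none, we discard the choice.

We now construct collections $\cQ_0,\ldots,\cQ_n$ of walks that start at $y$ and continue in $Y$.  The collection $\cQ_0$ consists of the one-vertex walk $y$.  For $k\ge1$, a walk $w_0\cdots w_{k-1}$ of $\cQ_{k-1}$ \emph{fits} a pair $(g,S)\in Y\times\cS$ if
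\begin{enumerate}[(f1)]
\item $w_{k-1}g$ is an arc;
\item $\{w_1,\ldots,w_{k-1},g\}$ is conflict-free; and
\item $V(P)\cup\{w_0,\ldots,w_{k-1}\}\subseteq S$.
\end{enumerate}
For each pair $(g,S)$ that some walk fits, we pick \emph{one} such walk arbitrarily, append $g$ to it, and put the result in $\cQ_k$.  Thus $|\cQ_k|\le ns$.  The candidates are the sets $X\cup\{y,z\}\cup V(Q)$ for $Q\in\cQ_0\cup\cdots\cup\cQ_n$.

Unlike those of the first kind, the successful candidate need not contain the core, since the dynamic program may replace a part of the core by another walk.  We choose that part so that the result is still uncovered.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth, v/.style={circle,draw,fill=black!40,inner sep=1.4pt}]
    \node[draw,ellipse,minimum width=1.6cm,minimum height=.9cm] (L) at (0,0) {$L$};
    \node[v,label=below:{$x_1$}] (x1) at (2,0) {};
    \node[v,label=below:{$x_j$}] (xj) at (4,0) {};
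    \node[v,label=right:{$y=u_0$}] (y) at (5.5,.9) {};
    \node[v,label=above:{$u_1$}] (u1) at (4,1.8) {};
    \node[v,label=above:{$u_\ell$}] (ul) at (2,1.8) {};
    \node[v,label=left:{$z=x_m$}] (z) at (0,1.4) {};
    \draw[->] (L) -- (x1);
    \draw[->,dashed] (x1) -- (xj);
    \draw[->] (xj) -- (y);
    \draw[->] (y) -- (u1);
    \draw[->,dashed] (u1) -- (ul);
    \draw[->] (ul) -- (z);
    \draw[->] (z) -- (L);
  \end{tikzpicture}
  \caption{The core in the proof of Lemma~\ref{lem:strong}; it may have further arcs.  The lower part lies in $X$ and is kept.  The path $u_1\cdots u_\ell$ lies in $Y$ and may be replaced.}
  \label{fig:core}
\end{figure}

\begin{lemma}\label{lem:strong}
  If $I$ is strongly connected, then some candidate of the second or the third kind is feasible and uncovered.
\end{lemma}
\begin{proof}
  By Proposition~\ref{prop:basic}, $I$ is conflict-free.  If $|I|=1$, then $I$ is itself a candidate of the second kind.  In the rest $|I|\ge2$.

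  Let $L$ be a maximal strongly connected proper subset of $I$.  It is nonempty, because a single vertex is strongly connected.  Take an arc from $L$ to a vertex $x_1\in I\setminus L$, and a shortest path in $G[I]$ from $x_1$ to $L$.  Let $x_1,\ldots,x_m$ be the vertices of this path outside $L$, in order.  Adding them to $L$ gives a strongly connected set, so $I=L\cup\{x_1,\ldots,x_m\}$.

  Let $j\in\{0,\ldots,m\}$ be the largest number such that $L\cup\{x_1,\ldots,x_j\}$ is contained in a known component, and let $K$ be such a component.  The number $j$ exists because $L$ is strongly connected and, by~\eqref{eq:small}, covered.  Moreover, $j<m$ because $I$ is uncovered.  Let $z=x_m$.

  If $j=m-1$, then $\{z\}\cup(K\setminus\Gamma(z))$ is conflict-free and contains $I$, and we are done.  So assume that $j\le m-2$.  Let $\ell=m-j-2$, let $u_i=x_{j+1+i}$ for $0\le i\le\ell$, and let $y=u_0$; see Figure~\ref{fig:core}.  Then
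  \begin{equation}\label{eq:size}
    |I|=|L|+j+2+\ell.
  \end{equation}
  We consider the candidates of the third kind for $y$, $z$, $S_y$, $S_z$, and $K$, where $S_y$ and $S_z$ are the solutions fixed for the core.

  \smallskip
  \emph{The sets $X$ and $Y$.}  Each vertex of $L\cup\{x_1,\ldots,x_j\}$ reaches $y$ within $I\setminus\{z\}$ and is reachable from $z$ within $I\setminus\{y\}$.  Each of $u_1,\ldots,u_\ell$ is reachable from $y$ within $I\setminus\{z\}$ and reaches $z$ within $I\setminus\{y\}$.  Since $I$ is conflict-free,
  \[
    L\cup\{x_1,\ldots,x_j\}\subseteq X\qquad\text{and}\qquad\{u_1,\ldots,u_\ell\}\subseteq Y.
  \]
  In particular, the path $P$ exists, and $|V(P)|\le|L|+j+2$.

  The set $X\cup\{y,z\}$ is conflict-free, because $K$ and $\{y,z\}$ are and because $X$ avoids $\Gamma(\{y,z\})$.  For $v\in X$ and $w\in Y$, we have
  \[
    v\reach{S_z}y\reach{S_z}w\qquad\text{and}\qquad w\reach{S_y}z\reach{S_y}v,
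  \]
  so $v$ and $w$ do not conflict.  As $Y$ also avoids $\Gamma(\{y,z\})$, we conclude that
  \begin{equation}\label{eq:union}
    X\cup\{y,z\}\cup Y'\text{ is conflict-free for every conflict-free }Y'\subseteq Y.
  \end{equation}

  \emph{The dynamic program.}  We prove the following by induction on $k=0,\ldots,\ell$.
  \begin{enumerate}
  \item[($\star$)] The collection $\cQ_k$ contains a walk $w_0\cdots w_k$ such that $w_k=u_k$ and the set $\{w_1,\ldots,w_k\}\cup\{u_{k+1},\ldots,u_\ell\}$ is conflict-free.
  \end{enumerate}
  This holds for $k=0$ because $I$ is conflict-free.  Let $1\le k\le\ell$, and let $w_0\cdots w_{k-1}$ be the walk given by ($\star$) for $k-1$.  Consider the set
  \[
    H=V(P)\cup\{w_1,\ldots,w_{k-1}\}\cup\{u_{k+1},\ldots,u_\ell\}.
  \]
  It is conflict-free by the induction hypothesis and~\eqref{eq:union}, and hence feasible.  By~\eqref{eq:size},
  \[
    |H|\le(|L|+j+2)+(k-1)+(\ell-k)=|I|-1.
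  \]
  By~\eqref{eq:small}, some known solution $S$ contains $H$.

  The walk $w_0\cdots w_{k-1}$ fits $(u_k,S)$.  Indeed, (f1) holds because $w_{k-1}=u_{k-1}$, (f2) holds by the induction hypothesis, and (f3) holds because $w_0=y$ lies on $P$ and $H\subseteq S$.  Therefore $\cQ_k$ contains a walk $w'_0\cdots w'_{k-1}u_k$ such that $w'_0\cdots w'_{k-1}$ fits $(u_k,S)$.  We show that this walk satisfies ($\star$), whichever one was picked.

  The sets $\{w'_1,\ldots,w'_{k-1},u_k\}$ and $\{u_k,\ldots,u_\ell\}$ are conflict-free.  It remains to consider $w'_a$ and $u_b$ with $1\le a<k<b\le\ell$.  The walk
  \[
    w'_a\cdots w'_{k-1}\,u_k\cdots u_b
  \]
  lies in $Y\subseteq S_z$, so $(w'_a,u_b)\notin B$.  For the other direction, follow $u_b\cdots u_\ell z$, then $P$ from $z$ to $y$, and then $w'_0\cdots w'_a$.  This walk lies in $S$, by $H\subseteq S$ and (f3).  So $(u_b,w'_a)\notin B$.  This proves ($\star$).

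  \smallskip
  \emph{The candidate.}  Let $Q\in\cQ_\ell$ be the walk given by ($\star$), and let $T=X\cup\{y,z\}\cup V(Q)$.  By~\eqref{eq:union}, $T$ is conflict-free, and hence feasible.  In $G[T]$ we can go from $L$ through $x_1,\ldots,x_j$ to $y$, along $Q$ to $u_\ell$, and through $z$ back to $L$.  Thus $L\cup\{x_1,\ldots,x_{j+1}\}$ lies in one strong component of $T$.  If $T$ were covered, this set would lie in a known component, contradicting the choice of $j$.
\end{proof}

\subsection{Proofs of the main results}

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.88\textwidth}\small
    Procedure $\textsc{new-solution}(G,B,\cS)$

    \textsc{Input}: An instance $(G,B)$ and a nonempty collection $\cS$ of solutions.\\
    \textsc{Output}: A solution outside $\cS$, or ``none'' if $\cS$ contains all solutions.
    \begin{tabbing}
      MMM\=MM\=MM\=\kill
      1.\> $\mathcal C\leftarrow$ all candidates of the first and the second kind;\\
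      2.\> \textbf{for each} choice of distinct $y,z$, of $S_y,S_z\in\cS$, and of a known component $K$ \textbf{do}\\
      2.1.\>\> compute $X$ and $Y$ by \eqref{eq:XY};\\
      2.2.\>\> find a shortest path $P$ from $z$ to $y$ in $G[X\cup\{y,z\}]$; skip the choice if none;\\
      2.3.\>\> compute $\cQ_0,\ldots,\cQ_n$;\\
      2.4.\>\> add $X\cup\{y,z\}\cup V(Q)$ to $\mathcal C$ for every $Q\in\cQ_0\cup\cdots\cup\cQ_n$;\\
      3.\> \textbf{if} some $T\in\mathcal C$ is feasible and uncovered \textbf{then}\\
      \>\> extend $T$ to a solution and \textbf{return} it;\\
      4.\> \textbf{return} ``none.''
    \end{tabbing}
  \end{minipage}}
  \caption{Finding a new maximal feasible set.}
  \label{fig:algorithm}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:next}]
  We use the procedure in Figure~\ref{fig:algorithm}.  A solution returned in step~3 contains an uncovered set, so it is not in $\cS$.  Conversely, if some solution is not in $\cS$, then a core exists.  By Lemmas~\ref{lem:not-strong} and~\ref{lem:strong}, some candidate is then feasible and uncovered, and the procedure returns in step~3.

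  Step~1 builds $O(n^4s^4)$ candidates in $O(n^2)$ time each.  Step~2 considers $O(n^3s^3)$ choices.  For each choice, step~2.3 has $n$ rounds, and each round compares at most $ns$ walks with at most $ns$ pairs $(g,S)$.  A comparison takes $O(n)$ time, since for (f2) only the conflicts involving $g$ have to be checked.  So step~2 takes $O(n^7s^5)$ time and produces $O(n^5s^4)$ candidates.  Step~3 tests each candidate in $O(n^3+ns)$ time and extends at most one.  The total is $O(n^8s^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:reduction}, either there is nothing to output, or the minimal multicuts contained in $F$ are the sets $F\setminus S$, where $S$ ranges over the solutions of an instance $(G,B)$.  We obtain a first solution by extending the empty set.  We then apply Theorem~\ref{thm:next} repeatedly to the solutions found so far, until it reports that there is no other.
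\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
  For (i), take all ordered pairs of distinct terminals as demands.

  For (ii), subdivide every arc, and let $F$ consist of the subdividing vertices or of the original vertices, according to the variation.  For each terminal $v$, add an undeletable vertex $v'$ with the same in-neighbors as $v$ and no out-neighbors, together with the demand $(v,v')$.  After the deletion of a subset of $F$, there is a path from $v$ to $v'$ if and only if $v$ is present and lies on a cycle.

  For (iii), let $\rho$ be the relation.  Let $V(G)=\rho$, with an arc from $(a,b)$ to a different pair $(c,d)$ whenever $b=c$.  Let $((a,b),(c,d))$ be a demand whenever $(a,d)\notin\rho$.  A set $S\subseteq\rho$ is feasible if and only if its transitive closure is contained in $\rho$.  Every transitive subrelation is thus feasible.  The transitive closure of a feasible set is again feasible, so every maximal feasible set is transitive.  Hence the solutions are exactly the maximal transitive subrelations.
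\end{proof}

\section{Symmetric demands}\label{sec:symmetric}

Both cases of Section~\ref{sec:incremental} depend on the fact that an obstruction is a single path, any part of which may be rerouted.  We now show that the problem becomes hard when an obstruction consists of two paths.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
  Call a vertex set $S$ \emph{admissible} unless both $a\reach{S}b$ and $b\reach{S}a$.  The sets in the theorem are the complements of the maximal admissible sets.

  We reduce from satisfiability.  Let $\varphi$ be a CNF formula with $r\ge1$ variables and $c\ge1$ nonempty clauses.  The digraph $G$ consists of $a$, $b$, and $r+c$ layers.  Each of the first $r$ layers belongs to a variable and has two \emph{value vertices}, one for each of its literals.  Each of the last $c$ layers belongs to a clause and has one \emph{occurrence vertex} for each literal of the clause.  We add
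  \begin{itemize}
  \item all arcs from $b$ to the first layer, from each layer to the next, and from the last layer to $a$;
  \item all arcs from $a$ to the occurrence vertices, and from the value vertices to $b$; and
  \item a \emph{clash arc} from each occurrence of a literal to the value vertex of the opposite literal.
  \end{itemize}

  Let $S$ be a set that contains $a$ and $b$.  A path from $b$ to $a$ uses no arc into $b$ or out of $a$, and no other arc skips a layer in the forward direction.  So $b\reach{S}a$ if and only if $S$ meets every layer.  A path from $a$ to $b$ has to pass from an occurrence vertex to a value vertex, which it can do only by a clash arc.  Conversely, every clash arc lies on a path of three arcs from $a$ to $b$.  So $a\reach{S}b$ if and only if $G[S]$ contains a clash arc.

  Call a set \emph{full} if it contains $a$ and $b$ and meets every layer.  A full set is admissible if and only if it induces no clash arc.  Given a full admissible set, picking one of its value vertices for each variable yields an assignment that satisfies $\varphi$.  Given a satisfying assignment, the vertices of the true literals, together with $a$ and $b$, form a full admissible set.  Supersets of full sets are full, so $\varphi$ is satisfiable if and only if some maximal admissible set is full.

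  A set that is not full is contained in one of the $r+c+2$ sets obtained from $V(G)$ by removing $a$, $b$, or one layer, and all these sets are admissible.  Hence an unsatisfiable formula gives at most $r+c+2$ maximal admissible sets.

  Suppose that an algorithm lists all $N$ maximal admissible sets within $f(n,N)$ steps, where $f$ is a nondecreasing polynomial.  We run it for $f(n,r+c+2)$ steps.  If it has not halted, then $\varphi$ is satisfiable.  If it has, we check whether one of its outputs is full.  This decides satisfiability in polynomial time.
\end{proof}

\appendix
\section{Appendix: Summary of problems and results}

Table~\ref{tab:summary} places our results among the known ones.  ``Hard'' means that there is no algorithm in polynomial total time unless $\mathrm{P}=\mathrm{NP}$.

\begin{table}[ht]
  \centering\small
  \caption{Enumeration of minimal cuts and of minimal connecting sets.}
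  \label{tab:summary}
  \begin{tabular}{lll}
    \toprule
    Minimal sets & Complexity & Reference\\
    \midrule
    cuts for one demand & polynomial delay & \cite{provan}\\
    directed feedback sets & polynomial delay & \cite{ss}\\
    undirected multiway cuts & polynomial delay & \cite{kk}\\
    \midrule
    undirected edge multicuts & incremental polynomial & \cite{conjunctions}\\
    undirected vertex multicuts & incremental polynomial & \cite{kk}\\
    directed arc multicuts (cut conjunctions) & incremental polynomial & Theorem~\ref{thm:main}\\
    directed vertex multicuts & incremental polynomial & Theorem~\ref{thm:main}\\
    \midrule
    directed path conjunctions and disjunctions & hard & \cite{reliability}\\
    directed cut disjunctions & hard & see \cite{reliability}\\
    vertex cuts for one symmetric demand & hard & Theorem~\ref{thm:symmetric}\\
    \bottomrule
  \end{tabular}
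\end{table}

\end{document}
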